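\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\op{\operatorname}
\newcommand\GL{\op{GL}}
\newcommand\Hom{\op{Hom}}
\newcommand\Spec{\op{Spec}}
\newcommand\ord{\op{ord}}
\newcommand\im{\op{Im}}
\newcommand\Perf{\op{Perf}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[Universal families over compactifications]
{Universal families over compactifications\\ of the moduli of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
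\subjclass{14K10, 14D06, 14M25}
\keywords{Moduli, Abelian variety, Toroidal compactification, Perfect cone, Vanishing cycle, Stable quasi-abelian scheme}
\begin{abstract}
We determine the toroidal compactifications of $A_g$ over which the universal abelian variety extends, after a finite base change, to an equidimensional projective family which is nodal in codimension one or has a semiabelian group action. The condition is that positive forms can be written as sums of squares with coefficients linear on each cone. It holds for every simplicial fan. It fails for the perfect cone and central cone compactifications for all $g\geq 4$, and over these no such family exists even as a proper algebraic space. We also prove that Nakamura's compactifications $SQ_{g,K}$ and $SQ^{toric}_{g,K}$ have different normalizations for $g\geq 5$.
\end{abstract}
\maketitle

\section{Introduction.}
In \cite{N99} and \cite{N01} Nakamura compactified the moduli of abelian varieties by degenerate abelian schemes, on the model of the Deligne--Mumford compactification. His degenerations, like those of \cite{Nam76}, \cite{AN99} and \cite{Al02}, come from Delaunay decompositions, and so are tied to the second Voronoi fan. However birational geometry singles out another compactification of $A_g$, the perfect cone compactification $A_g^{\Perf}$, which is the canonical model for $g\geq 12$ \cite{SB06}. In the introduction of that article Shepherd-Barron raises the question whether the universal abelian variety extends over $A_g^{\Perf}$ to an equidimensional projective family. Grushevsky \cite[\S4]{Gr09} records the existence of a universal family as open for this and the other toroidal compactifications.

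In this article we solve the problem, for all toroidal compactifications, in the class of \emph{tame} families. We work over $\bC$ and always allow a finite base change. An equidimensional proper family is tame if, locally on the base, a further finite base change and normalization make it nodal in codimension one (Definition~\ref{defn:tame}). This class contains
\begin{enumerate}
\item[(a)] all flat families with fibres nodal in codimension one, in particular those with semi-log-canonical fibres,
\item[(b)] all equidimensional families on which the universal semiabelian scheme acts over the general points of the boundary divisors, with no other condition on the fibres (Theorem~\ref{thm:equivariant}).
\end{enumerate}
Class (b) includes every equidimensional proper extension of Mumford's family of rank one degenerations, reduced or not.

\begin{maintheorem}\label{main:perfect}
The perfect cone compactification of $A_g$ carries a tame family if and only if $g\leq 3$. The same is true of the central cone (Igusa) compactification. A point of $A_g^{\Perf}$ has a neighbourhood carrying a tame family if and only if its cone is simplicial.
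\end{maintheorem}

Let $X=\bZ^g$, let $\cC$ be the cone of positive semidefinite forms on $X_{\bR}$ with rational kernel, and let $\cD$ be the set of primitive vectors of $X^{\vee}$ up to sign. A \emph{splitting} of an admissible fan $\Sigma$ is a system of functions $\ell_d:\cC\to\bR_{\geq0}$ $(d\in\cD)$ such that
\begin{enumerate}
\item[(i)] on each cone of $\Sigma$ the $\ell_d$ are rational linear, and almost all vanish,
\item[(ii)] $\ell_{\alpha d}(\alpha B)=\ell_d(B)$ for $\alpha\in\GL(X)$,
\item[(iii)] $B=\sum_{d\in\cD}\ell_d(B)\,d^2$ for all $B\in\cC$.
\end{enumerate}

\begin{maintheorem}\label{main:criterion}
For an admissible fan $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $A_g^{\Sigma}$ carries a projective tame family,
\item $\Sigma$ has a splitting,
\item for all sufficiently divisible $n$, the universal semiabelian scheme over $A_g^{\Sigma}(n)$ has an equivariant flat projective compactification whose fibres are reduced and nodal in codimension one.
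\end{enumerate}
These conditions hold whenever $\Sigma$ is simplicial.
\end{maintheorem}

The obstruction is not confined to toroidal compactifications.

\begin{maintheorem}\label{main:irreducible}
Let $g\geq4$. No normal projective compactification of $A_g$ with only one boundary divisor carries a projective tame family.
\end{maintheorem}

Finally we compare Nakamura's compactification $SQ_{g,K}$ by possibly nonreduced schemes with his compactification $SQ^{toric}_{g,K}$ by reduced ones.

\begin{maintheorem}\label{main:SQ}
Let $g\geq5$ and $e_{\min}(K)\geq3$. There are arcs in $A_{g,K}$ with one and the same limit in $SQ^{toric}_{g,K}$ and infinitely many distinct limits in $SQ_{g,K}$. Hence the identity of $A_{g,K}$ extends neither to a morphism $SQ^{toric}_{g,K}\to SQ_{g,K}$ nor to an isomorphism of the normalizations.
\end{maintheorem}

The possibility of a difference from $g=5$ on is mentioned in \cite{N01}. On the other hand \cite{N10} asserts that there is a bijective morphism $SQ^{toric}_{g,K}\to SQ_{g,K}$ for all $g$. By Theorem~\ref{main:SQ} that assertion does not hold for $g\geq5$.

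Equidimensional toroidal families over suitably chosen fine fans go back to Faltings--Chai \cite[VI.1]{FC90}. Our construction is Mumford's, applied to periodic hyperplane arrangements as in Engel--de Gaay Fortman--Schreieder \cite{EGS1}. The comparison of monodromy forms with the vanishing cycles of a nodal curve is also used in \cite{EGS2}, for the integral Hodge conjecture. Theorem~\ref{main:SQ} is a periodic instance of the difference between Gr\"obner fans and secondary fans \cite{St96}. We do not treat families which are not tame, so Shepherd-Barron's question with no condition at all on the fibres remains open. Remark~\ref{rem:wild} shows that, locally, such families can exist where projective tame ones do not.

The article is arranged as follows. Section~\ref{sec:families} fixes the notation. In Section~\ref{sec:cycles} we study the vanishing cycles of nodal families, and in Section~\ref{sec:action} we prove that class (b) is tame. Section~\ref{sec:rankone} gives the obstruction for perfect cones. In Sections~\ref{sec:necessary} and \ref{sec:sufficient} we pass from families to splittings and back. Theorems~\ref{main:perfect}--\ref{main:irreducible} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{main:SQ} in Section~\ref{sec:SQ}.

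\section{Families over compactifications}\label{sec:families}

\subsection{The toric chart}\label{subsec:chart}
An admissible fan $\Sigma$ is a $\GL(X)$-invariant decomposition of $\cC$ into rational polyhedral cones with finitely many orbits. It defines compactifications $A_g^{\Sigma}$ of $A_g$ and $A_g^{\Sigma}(n)$ of the level $n$ moduli space $A_g(n)$. We always take $n\geq3$. See \cite{AMRT} and \cite{FC90} for the following facts.

Let $\Lambda_n$ be the lattice of symmetric bilinear forms on $X$ with values in $n\bZ$. The quotient of the Siegel space by $\Lambda_n$ is open in the torus $\Lambda_n\otimes\bC^*$. Let $\Omega$ be the interior of its closure in the torus embedding of $\Sigma$. The orbit attached to $\sigma\in\Sigma$ meets $\Omega$ in a nonempty connected set $O(\sigma)$. There is a local isomorphism $\Omega\to A_g^{\Sigma}(n)$, invariant under the level $n$ congruence subgroup of $\GL(X)$, and $\Omega\to A_g^{\Sigma}$ is surjective.

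Let $T=\Hom(X,\bC^*)$, with characters $w^x$. The abelian variety with period matrix $\tau$ is $T/X$, where $y\in X$ multiplies $w^x$ by $\exp(2\pi i\tau(x,y))$. Thus $X^{\vee}=H_1(T,\bZ)$ is a constant primitive sublattice of its first homology. We write $G$ for the universal semiabelian scheme over $A_g^{\Sigma}(n)$ and for its pullbacks.

\subsection{Arcs}
An \emph{arc} is a holomorphic map $\gamma$ from a small disc $\Delta$ which sends the punctured disc to the locus over $A_g(n)$. Its monodromy $M$ on $H_1$ is unipotent. The polarization identifies $M-1$ with a positive semidefinite tensor $B_\gamma\in\op{Sym}^2H_1$, and $\im B_\gamma=\im(M-1)$. For an arc in $\Omega$ centred on $O(\sigma)$ we have $\tau=B_\gamma\log t/2\pi i+O(1)$, and $B_\gamma$ is a point of $\Lambda_n$ in the relative interior of $\sigma$.

\begin{lemma}\label{lemma:linear}
Let $F$ be holomorphic near $s_0\in O(\sigma)$, with no zeros off the boundary. There is a rational linear function $\ell\geq0$ on $\sigma$ such that $\ord_\gamma F=\ell(B_\gamma)$ for all arcs centred near $s_0$.
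\end{lemma}
\begin{proof}
The local fundamental group of the complement of the boundary is $\Lambda_n\cap\bR\sigma$, and the loop around $\gamma$ has class $B_\gamma$. Take for $\ell$ the winding number of $F$.
\end{proof}

\begin{defn}
Let $\bar A$ be a normal algebraic space containing $A_g$ as a dense open subset. A \emph{family over $\bar A$} consists of
\begin{enumerate}
\item[(i)] a finite surjective morphism $S\to\bar A$ with $S$ normal and irreducible, and a lifting to some $A_g(n)$ of the part $S^\circ$ over $A_g$,
\item[(ii)] a proper morphism $Z\to S$ from an integral algebraic space, with all fibres of dimension $g$, which over $S^\circ$ is a torsor under the universal abelian scheme.
\end{enumerate}
It is \emph{projective} if $Z\to S$ is. Families over open subsets of $\bar A$ are defined in the same way.
\end{defn}

If $\bar A=A_g^{\Sigma}$, then $S$ maps finitely onto $A_g^{\Sigma}(n)$. By the \emph{normalized base change} of $Z$ along a finite map or an arc we mean the normalization of the closure of the part over $S^\circ$.

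\begin{defn}\label{defn:tame}
A family is \emph{nodal at $s\in S$} if there is a closed subset $W\subset Z_s$ of codimension at least two such that, along $Z_s\setminus W$, the map $Z\to S$ is flat and $Z_s$ is smooth or locally isomorphic to $\{xy=0\}\subset\bC^{g+1}$. It is \emph{tame} if for every $s$ there is a finite surjective map of normal analytic germs $(S',s')\to(S,s)$ such that the normalized base change is nodal at $s'$.
\end{defn}

\section{Vanishing cycles}\label{sec:cycles}

\subsection{Charts}
Let $Z\to S$ be nodal at $s$. Near a double point of $Z_s\setminus W$ the Morse lemma with parameters gives an equation
$$xy=h(t,z),\qquad t\in S,\quad z\in\Delta^{g-1},\quad h(s,z)=0 .$$
We call this a \emph{chart}. Charts are normal, so a family which is nodal everywhere is tame. The circles $|x|=\varepsilon$, $z=\text{const}$ define up to sign a flat section $\delta$ of $H_1(Z_t,\bZ)$ over $S^\circ$ near $s$. This is the \emph{vanishing cycle} of the chart.

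The family is nodal at all points near $s$. Indeed, the points where it is neither smooth nor of the form $xy=h$ make up an analytic set, whose fibres near $s$ have dimension at most $g-2$. A fibre $xy=h(t,z)$ is either $xy=0$ or smooth in codimension one.

\begin{lemma}\label{lemma:parameter}
If $\delta\neq0$, then $h$ is the product of a unit and a function $f\in\cO_{S,s}$ which has no zeros on $S^\circ$.
\end{lemma}
\begin{proof}
If $h(t,z)=0$ with $t\in S^\circ$, the circle bounds the disc $y=0$ in $Z_t$, and $\delta=0$. Hence the divisor of $h$ lies over the boundary and is pulled back from $S$. So $h(t,z)/h(t,0)$ has trivial divisor on the normal space $S\times\Delta^{g-1}$, and is a unit.
\end{proof}

\subsection{One-parameter families}
Let $Z_\gamma\to\Delta$ be the normalized base change along an arc, and suppose it is nodal at $0$. At a general point of a component $E$ of the double locus of $Z_0$ it has an equation $xy=t^{a_E}$. Let $\delta_E$ be the vanishing cycle there.

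For a projective family we fix a relatively ample and relatively generated line bundle $L$, and put $\deg E=L^{g-1}\cdot E$. A very general fibre has Picard number one, so $L$ induces $k$ times the principal polarization for some $k$. Put $\kappa=k^{g-1}(g-1)!$.

\begin{lemma}\label{lemma:arc}
In this situation
\begin{enumerate}
\item every $\delta_E$ lies in $\im B_\gamma$,
\item if $B_\gamma\neq0$, then some $\delta_E$ is nonzero,
\item if the family is projective, then $\kappa B_\gamma=\sum_Ea_E\deg E\cdot\delta_E^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use rational coefficients.

(1) Since $Z_\gamma$ comes from an algebraic family, it has a resolution $\widetilde Z$ which is projective over $\Delta$. This does not change $H_1$ of the general fibre. The singularity $xy=t^a$ is rational, so the preimage in $\widetilde Z$ of a small contractible neighbourhood of it has $H_1=0$. Hence $\delta_E$ vanishes in $H_1(\widetilde Z)$. By the local invariant cycle theorem, $H^1(\widetilde Z)$ maps onto the invariant part of $H^1(Z_t)$. So $\delta_E$ is killed by all invariant classes, that is, $\delta_E\in\im(M-1)$.

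(2) Enlarge $W$ so that at every double point of $U=Z_0\setminus W$ the equation is $xy=t^{a}$. Let $\Psi$ be the complex of nearby cycles. Since $\Psi[g]$ is perverse \cite{BBD} and $\dim W\leq g-2$, we have $H^j_W(Z_0,\Psi)=0$ for $j\leq1$. Hence $H^1(Z_t)=H^1(Z_0,\Psi)$ injects into $H^1(U,\Psi)$. In the exact sequence
$$0\to H^1(U,\bQ)\to H^1(U,\Psi)\to H^0(U,\mathcal H^1\Psi)$$
the last map evaluates a class on the vanishing cycles. If all $\delta_E$ are zero, then $H^1(Z_t)$ lies in $H^1(U,\bQ)$, on which the monodromy is trivial.

(3) Cut $Z_\gamma$ by $g-1$ general members of $|L|$. We get a family of curves $C_t$, smooth for $t\neq0$. The curve $C_0$ misses $W$ and has $\deg E$ nodes $xy=t^{a_E}$ on each $E$. The cup product on $C_t$ restricts on $H^1(Z_t)$ to $\kappa$ times the principal symplectic form. So (3) is the Picard--Lefschetz formula for $C_t$, restricted to $H^1(Z_t)$.
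\end{proof}

\subsection{The nodal curve}\label{subsec:curve}
Let $Z\to S$ be projective and nodal at $s$. Over the germ $(S,s)$, intersect $g-1$ general members of $|L|$. The result is a flat family $C\to S$ of nodal curves with smooth general fibre. The curve $C_s$ misses $W$ and is transversal to the double locus of $Z_s$. Choose a chart at each node $p_j$ of $C_s$. Let $\delta_j$ be its vanishing cycle, and if $\delta_j\neq0$ let $f_j$ be the function of Lemma~\ref{lemma:parameter}.

\begin{lemma}\label{lemma:count}
For every arc $\gamma$ centred near $s$ and every $\delta\neq0$,
$$\sum_{\delta_E=\pm\delta}a_E\deg E=\sum_{\delta_j=\pm\delta}\ord_\gamma f_j .$$
\end{lemma}
\begin{proof}
Let $t=\gamma(0)$. The curve $C_t$ meets the singular locus of $Z_t$ only in the chosen charts. If $\delta_j\neq0$, the $j$-th chart contains a branch of the double locus of $Z_t$ exactly when $f_j(t)=0$. This branch is $x=y=0$. It meets $C$ transversally in one point, and has $a_E=\ord_\gamma f_j$ and $\delta_E=\pm\delta_j$. The other charts contain only branches with $\delta_E=0$. Now count $\deg E$ as the number of points of $E\cap C$.
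\end{proof}

\section{Families with a semiabelian action}\label{sec:action}

\begin{thm}\label{thm:equivariant}
Let $Z\to S$ be a family over an open subset of $A_g^{\Sigma}$. Suppose that the translation action extends to an action of $G$ on $Z$ over the general point of each boundary divisor of $S$. Then the family is tame.
\end{thm}
\begin{proof}
After a finite base change and normalization we may assume that $Z$ is normal and its generic fibre has a rational point.

\emph{The action extends.} Local sections of $\op{Lie}G$ give vertical vector fields on $Z$. By equidimensionality they are defined outside codimension two, hence everywhere. Since $Z\to S$ is proper, they integrate to a holomorphic action of $\op{Lie}G$. The kernel of $\exp:\op{Lie}G\to G$ is \'etale over $S$ and acts trivially over $S^\circ$, hence everywhere. So $G$ acts on $Z$. The action is holomorphic and rational, hence algebraic.

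\emph{The stabilizers are diagonalizable.} Let $H$ be the identity component of the stabilizer of $z\in Z_s$. Let $P$ be the pullback to $S$ of a projective toroidal compactification of the universal abelian scheme over $A_g^\Sigma(n)$, for a fan refining $\Sigma$ on the base \cite[VI.1]{FC90}. The group $G$ acts on $P$ with diagonalizable stabilizers. Let $Z_1\to Z$ be the functorial resolution, which is a sequence of blowups of $G$-invariant ideals. Let $Z_2$ be the normalized graph of the equivariant rational map $Z_1\dashrightarrow P$. As $Z_1$ is smooth, $Z_2$ has a relatively ample exceptional divisor. This divisor is invariant because $G$ has connected fibres, so $Z_2\to Z_1$ is also the blowup of an invariant ideal.

In each blowup, the fibre over an $H$-fixed point is a closed subset of a projective space on which $H$ acts linearly. By Borel's theorem it contains a fixed point. Hence $H$ has a fixed point in $Z_2$, and so in $P$. Thus $H$ is a torus.

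\emph{Slices.} Let $c=\dim H$. The slice theorem \cite[Theorem~1.1]{AHR} applies to the stack $[Z/G]$. It gives an affine scheme $Y=\Spec R$ with an $H$-action, and an \'etale map $[Y/H]\to[Z/G]$ sending a fixed point to $z$. Then $Y$ and a neighbourhood of $z$ have a common smooth cover over $S$. So $Y$ is normal, we may take it irreducible, its fibres over $S$ have dimension $c$, and $H$ has finite stabilizers over $S^\circ$.

Let $S_1=\Spec R^H$. All fibres of $Y\to S_1$ are nonempty of dimension at least $c$. Hence $S_1\to S$ is quasi-finite. The fixed locus $Y^H$ embeds in $S_1$, so it is quasi-finite over $S$ as well. It follows that $Z_s$ has finitely many orbits. The orbit of $z$ has codimension $c$, so only $c=0$ and $c=1$ matter. We replace $S$ and $S_1$ by their germs.

If $c=0$, then $Y=S_1$. Over a Galois cover $S'$ of $S$ dominating $S_1$, the normalized base change of $Y$ is a union of copies of $S'$.

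If $c=1$, then $R$ is $\bZ$-graded. Weights of both signs occur, since $Y^H$ does not dominate $S$. So $\op{Frac}R=K_1(w)$, where $K_1=\op{Frac}R_0$ and $w$ is homogeneous. We normalize $\deg w=1$. The closed fibre of $Y\to S_1$ is a curve. Hence for a suitable $a>0$ there are nonzero elements $\xi_\pm=\alpha_\pm w^{\pm a}$ of $R$, with $\alpha_\pm\in K_1$, such that $R$ is finite over $R_0[\xi_+,\xi_-]$. Let $S'$ be a Galois cover of $S$ whose function field contains $K_1$ and $a$-th roots of $\alpha_\pm$. On each component of the normalized base change of $Y$, the functions $x=\alpha_+^{1/a}w$ and $y=\alpha_-^{1/a}w^{-1}$ are integral, hence regular, and $h=xy$ lies in $\cO_{S'}$. The component is finite and birational over the normal space $\{xy=h\}$, so it is isomorphic to it.

One cover $S'$ serves for all the finitely many orbits, and over it the normalized base change of $Z$ is nodal.
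\end{proof}

\section{Cones spanned by forms of rank one}\label{sec:rankone}

\begin{thm}\label{thm:rankone}
Let $\sigma\in\Sigma$ be spanned by $d_1^2,\dots,d_k^2$ with distinct $d_i\in\cD$. If there is a tame family over a neighbourhood of a point of the stratum of $\sigma$, then $d_1^2,\dots,d_k^2$ are linearly independent.
\end{thm}
\begin{proof}
We have a finite map of normal germs $(S,s)\to(\Omega,s_0)$ with $s_0\in O(\sigma)$, and a family $Z\to S$ nodal at $s$. Let $D_i$ be the boundary divisor of $\Omega$ attached to $d_i^2$. For an arc centred over a general point of $D_i$, the form $B_\gamma$ is a positive multiple of $d_i^2$.

Let $D\subset S$ be a component of the preimage of $D_1$, and $t\in D$ a general point. By Lemma~\ref{lemma:arc}~(2), the double locus of $Z_t$ has a component with nonzero vanishing cycle. Since $t$ is general, it lies in an irreducible component $\mathcal E$ of the nonsmooth locus of $Z\times_SD\to D$ which dominates $D$ and has dimension $\dim D+g-1$. Charts cover a connected dense open subset of $\mathcal E$, so all these charts have nonzero vanishing cycle.

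Now $\mathcal E$ is proper over $D$, so $\dim\mathcal E_s\geq g-1$, and $\mathcal E_s$ contains a point outside $W$. The chart at this point has vanishing cycle $\delta\neq0$, and the function $f$ of Lemma~\ref{lemma:parameter} vanishes on $D$.

Let $D'$ be any component of the divisor of $f$. It lies over some $D_j$. Over a general point of $D'$ the same chart contains a branch of the double locus, so $\delta\in\bQ d_j$ by Lemma~\ref{lemma:arc}~(1). Taking $D'=D$ gives $\delta\in\bQ d_1$. Hence $j=1$ for every $D'$.

Therefore the norm of $f$ from $S$ to $\Omega$ vanishes exactly on $D_1$. By Lemma~\ref{lemma:linear} there is a linear function which is positive on $d_1^2$ and zero on all other $d_j^2$. The same holds for every index in place of $1$.
\end{proof}

\section{The splitting attached to a family}\label{sec:necessary}

\begin{thm}\label{thm:necessary}
If $A_g^{\Sigma}$ carries a projective tame family, then $\Sigma$ has a splitting.
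\end{thm}
\begin{proof}
Pull $S$, $Z$ and $L$ back along $\Omega\to A_g^{\Sigma}(n)$. Then $S\to\Omega$ is finite, say of degree $N$, and the congruence subgroup of $\GL(X)$ acts on all the data.

Let $\gamma$ be an arc in $S$. By tameness, $Z_\gamma$ becomes nodal after a base change $t\mapsto t^e$. By Lemma~\ref{lemma:arc}~(1) its vanishing cycles lie in $X^{\vee}$. Write the nonzero ones as $\delta_E=\pm\nu_Ed_E$ with $d_E\in\cD$, and set
$$m_d(\gamma)=\frac1{e\kappa}\sum_{d_E=d}\nu_E^2\,a_E\deg E .$$
This does not depend on $e$, because a further base change multiplies all $a_E$ by its degree. By Lemma~\ref{lemma:arc}~(3),
\begin{equation}\label{eq:sum}
B_\gamma=\sum_dm_d(\gamma)\,d^2 .
\end{equation}
For an arc $\gamma$ in $\Omega$ not contained in the branch locus, let $\mu_d(\gamma)$ be the average of $m_d$ over its $N$ liftings to $S$. If a base change is needed to lift $\gamma$, we divide by its degree. Then (\ref{eq:sum}) holds for $\mu_d$ as well.

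Fix $s_0\in O(\sigma)$. Over a neighbourhood of $s_0$ the space $S$ is a disjoint union of germs $S_i$. Choose covers $S_i'\to S_i$, of degree $N_i$, on which the family is nodal. Apply \ref{subsec:curve} to $S_i'$, and let $F_{d,i}=\prod f_j^{\nu_j^2}$, the product being over the nodes with $\delta_j=\pm\nu_jd\neq0$. By Lemma~\ref{lemma:count}, for all arcs centred near $s_0$,
$$\mu_d(\gamma)=\frac1{N\kappa}\sum_i\frac1{N_i}\ord_\gamma\op{Nm}_{S_i'/\Omega}(F_{d,i}).$$
These norms have no zeros off the boundary. By Lemma~\ref{lemma:linear} there are rational linear functions $\ell_{d,s_0}\geq0$ on $\sigma$, almost all zero, with $\mu_d(\gamma)=\ell_{d,s_0}(B_\gamma)$.

Every point of $\sigma\cap\Lambda_n$ occurs as $B_\gamma$ for arcs centred arbitrarily near $s_0$. Hence $\ell_{d,s_0}$ is uniquely determined. It is locally constant in $s_0$, so constant on the connected set $O(\sigma)$, and it is compatible with restriction to faces. We obtain functions $\ell_d$ on $\cC$ which satisfy (i) and (iii) of the introduction, and satisfy (ii) for the congruence subgroup. Averaging over the cosets of this subgroup gives a splitting.
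\end{proof}

\begin{rem}\label{rem:wild}
The local part of this argument fails without tameness. Let $g=2$, let $d_1,d_2$ be a basis of $X^\vee$, and let $\sigma$ be spanned by $d_1^2$, $d_2^2$ and $d_1^2+d_2^2+(d_1\pm d_2)^2$. The translates of $\sigma$ and their faces form an admissible fan. If $B=\sum\ell_d(B)d^2$ on $\sigma$ with $\ell_d\geq0$ linear, then for $d\neq d_1,d_2$ the function $\ell_d$ vanishes at the interior point $d_1^2+d_2^2$, hence identically. This is absurd, so there is no projective tame family near the point $O(\sigma)$.

Now let $8\mid n$, and let $S$ be the henselization of $A_2^\Sigma(n)$ at that point. Then $S^\circ$ is affine with trivial Picard group. A symmetric theta divisor $\Theta$ over $S^\circ$ is a family of stable curves of genus two. Its six odd $2$-torsion points are cut out on it by a section of $\cO(3\Theta)$. Some section of some $\cO(k\Theta)$ vanishes nowhere on these six points. Together with the equation of $\Theta$, suitable powers of these sections give a finite morphism from the abelian scheme to $\bP^2_{S^\circ}$. The normalization of $\bP^2_S$ in it is an equidimensional projective extension.
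\end{rem}

\section{The family attached to a splitting}\label{sec:sufficient}

Let $(\ell_d)$ be a splitting of $\Sigma$. There are finitely many orbits of cones. So for sufficiently divisible $n$ we have $8\mid n$, and on each cone $\sigma$ all $\ell_d$ are restrictions of integral linear functions on $\Lambda_n$.

\subsection{The fan}
Let $p(t)=\max_{k\in\bZ}(kt-k^2/2)$. This is an even convex function with integral slopes and breaks at $\frac12+\bZ$. For $B\in\cC$, $u\in X_{\bR}$ and $z\in\im B\subset X^\vee_{\bR}$ put
$$\phi(B,u)=\sum_d\ell_d(B)\,p(d(u)),\qquad \psi(B,z)=\max_u\,(z(u)-\phi(B,u)).$$
Both functions are $\GL(X)$-invariant. Since $p(t+k)=p(t)+kt+k^2/2$, condition (iii) gives for $y\in X$
\begin{align}
\phi(B,u+y)&=\phi(B,u)+B(y,u)+B(y,y)/2,\notag\\
\psi(B,z+B(y,\cdot))&=\psi(B,z)+z(y)+B(y,y)/2.\label{eq:psi}
\end{align}
For $\sigma\in\Sigma$ consider the arrangement of hyperplanes $d(u)\in\frac12+\bZ$, where $d$ runs over the vectors with $\ell_d|_\sigma\neq0$. For $u\in X_{\bR}$ let
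$$\sigma_u=\{(B,z);\ B\in\sigma,\ z(u')-\phi(B,u')\leq z(u)-\phi(B,u)\ \text{for all}\ u'\}.$$
Thus $z$ is a subgradient of $\phi(B,\cdot)$ at $u$. The set $\sigma_u$ depends only on the cell of the arrangement having $u$ in its relative interior, and it maps onto $\sigma$.

The inequalities are linear in $(B,z)$, because $\phi$ is linear in $B\in\sigma$. By convexity finitely many rational ones suffice. So $\sigma_u$ is a strongly convex rational polyhedral cone, and $\psi$ is linear on it. A face of $\sigma_u$ is obtained by passing to a face $\sigma'$ of $\sigma$ and imposing equality for some $u_1,\dots,u_k$. It equals $\sigma'_{v}$, where $v$ is the barycentre of $u,u_1,\dots,u_k$. In particular the intersection of two such cones is a face of both. Hence the $\sigma_u$ form a fan $\widetilde\Sigma$ with support $\{(B,z);B\in\cC,\ z\in\im B\}$. It is invariant under $\GL(X)\ltimes X$, with finitely many orbits.

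Such a fan defines a toroidal compactification $P$ of the universal abelian scheme, proper over $A_g^{\Sigma}(n)$ \cite[VI.1]{FC90}, \cite[Chapter~6]{Pi90}. Its pullback to $\Omega$ is $\widetilde\Omega/X$, where $\widetilde\Omega$ is the preimage of $\Omega$ in the torus embedding of $\widetilde\Sigma$ for the lattice $\Lambda_n\oplus X^{\vee}$. The group $G$ acts on $P$, and it is open in $P$ because $\sigma_0=\sigma\times\{0\}$.

\begin{lemma}\label{lemma:flat}
$P\to A_g^{\Sigma}(n)$ is flat. Its fibres are reduced and nodal in codimension one.
\end{lemma}
\begin{proof}
Write $q^c$ for the character of $\Lambda_n\otimes\bC^*$ given by $c\in\Lambda_n^\vee$. The monomial $q^cw^m$ is regular on the chart of $\sigma_u$ if and only if $c\geq\chi_m$ on $\sigma$, where
$$\chi_m=\sum_d p'(d(u);-d(m))\,\ell_d$$
and $p'(t;v)\in\bZ$ is the derivative of $p$ at $t$ in the direction $v$. By the choice of $n$, $\chi_m$ is integral. So the ring of this chart is free over the ring of the chart of $\sigma$, with basis $\zeta_m=q^{\chi_m}w^m$ $(m\in X)$. This proves flatness.

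Over a point of $O(\sigma)$ we have $\zeta_m\zeta_{m'}=0$ if some hyperplane through $u$ strictly separates $u+m$ from $u+m'$, and $\zeta_m\zeta_{m'}=\zeta_{m+m'}$ otherwise. This ring is reduced. The strata of codimension at most one lie in charts where $u$ is on at most one hyperplane. Such a chart of the fibre is a torus, or the product of a torus and $\{xy=0\}$.
\end{proof}

\begin{lemma}\label{lemma:ample}
$P\to A_g^{\Sigma}(n)$ is projective.
\end{lemma}
\begin{proof}
Let $\Theta$ be the product of the $4^g$ theta functions with half-integral characteristics. It is meromorphic on $\widetilde\Omega$. Its zero divisor on the universal abelian scheme is invariant under $\op{Sp}_{2g}(\bZ/n\bZ)$. Let $E_r$ be the boundary divisor of $\widetilde\Omega$ attached to a primitive generator $r$ of a ray, and put
$$H=4^{-g}\op{div}(\Theta)+\sum_r\psi(r)E_r .$$
This divisor is $\bQ$-Cartier, since $\psi$ is linear on cones. Translation by $y\in X$ multiplies $\Theta$ by $\pm(\exp(-\pi i\tau(y,y))w^{-y})^{4^g}$. By (\ref{eq:psi}) the coefficient of $E_r$ in $H$ therefore depends only on the $\GL(X)\ltimes X$-orbit of $r$. These orbits index the $\op{Sp}_{2g}(\bZ/n\bZ)$-orbits of boundary divisors of $P$. So $H$ descends to a $\bQ$-Cartier divisor on $P$.

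It remains to check ampleness on the normalization $V$ of a component of a fibre $P_s$. Let $A'$ be the abelian part of $G_s$. Then $V$ is a bundle of projective toric varieties over $A'$, associated with the extension $G_s\to A'$. The toric fibre is defined by a maximal cell of the arrangement, and by the definition of $\psi$ the divisor $H$ restricts on it to the ample class of that polytope, up to the sign convention for characters. On a torus-fixed section, $H$ is numerically the principal polarization of $A'$, by the automorphy factor above for $y$ in the kernel of $\sigma$. Hence for divisible $k$ the direct image of $\cO_V(kH)$ on $A'$ is a sum of line bundles algebraically equivalent to $k$ times the polarization. It is an ample bundle, and $V$ embeds in its projectivization. So $H$ is ample on $V$.
\end{proof}

\begin{lemma}\label{lemma:simplicial}
Every simplicial admissible fan has a splitting.
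\end{lemma}
\begin{proof}
Choose a primitive generator $B$ in each orbit of rays. By diagonalization over $\bQ$ we have $B=\sum c_dd^2$ with $c_d\in\bQ_{\geq0}$ and $d\in\im B$. The stabilizer of $B$ acts on $\im B$ through a finite group. Average the $c_d$ over this group and put $\ell_d(B)=c_d$. Extend to all rays by (ii), and then linearly over each cone.
\end{proof}

\section{Proofs of the first three theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
Theorem~\ref{thm:necessary} shows that (1) implies (2). Lemmas~\ref{lemma:flat} and \ref{lemma:ample} show that (2) implies (3). It is clear that (3) implies (1). The last assertion is Lemma~\ref{lemma:simplicial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:perfect}]
Every perfect cone is spanned by forms $d^2$. By Theorem~\ref{thm:rankone} there is no tame family near a point whose cone is not simplicial. Conversely, subdivide the nonsimplicial perfect cones at their barycentres, in order of decreasing dimension. The result is a simplicial admissible fan containing all simplicial perfect cones. By Theorem~\ref{main:criterion} the simplicial locus of $A_g^{\Perf}$ carries a tame family.

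For $g\leq3$ the perfect and central cone decompositions coincide and are simplicial. For $g=4$ they also coincide, and they contain the cone of $D_4$, which has dimension $10$ and is spanned by $12$ forms $d^2$ \cite[\S1]{HS04}. For $g>4$, the forms with image in a given rational four-dimensional subspace make up a face of $\cC$. On this face both decompositions restrict to those for $g=4$. So Theorem~\ref{thm:rankone} applies to both for all $g\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:irreducible}]
Suppose $\bar A$ is such a compactification and carries a projective tame family. We show that $\bar A=A_g^{\Perf}$, contradicting Theorem~\ref{main:perfect}.

Fix $a\in\bar A$. After a base change, every arc centred at $a$ lifts to one of finitely many germs $(S',s')$ on which the family is nodal. Let $C\to S'$ be the curve of \ref{subsec:curve}, and consider the arcs along which its general fibre is smooth. On such an arc the abelian scheme maps with finite kernel to $\op{Pic}^0(C)$. Hence the closed fibre $G_0$ of its semiabelian reduction is isogenous to a subgroup of the fixed semiabelian variety $\op{Pic}^0(C_{s'})$. There are only countably many possibilities for $G_0$.

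Every point of the closure of the graph of a birational map from $\bar A$ is the limit of such an arc. A point of the Satake compactification $A_g^*$ is determined by the abelian part of $G_0$ with its polarization. So the graph of $\bar A\dashrightarrow A_g^*$ has countable, hence finite, fibres over $\bar A$. By Zariski's main theorem $\bar A\to A_g^*$ is a morphism.

Likewise, a general point of the unique boundary divisor $D$ of $A_g^{\Perf}$ is determined by $G_0$ up to countably many choices. So $D$ is not contracted by $A_g^{\Perf}\dashrightarrow\bar A$. Its strict transform is then the only boundary divisor of $\bar A$, and the two spaces are isomorphic in codimension one.

Their rational class group is spanned by $D$ and the Hodge class, which comes from $A_g^*$ \cite{Mu83}. Both spaces are projective over $A_g^*$, and $D$ is exceptional. By the negativity lemma, $-D$ is relatively ample on both. Hence they are isomorphic.
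\end{proof}

\section{The compactifications $SQ_{g,K}$ and $SQ^{toric}_{g,K}$}\label{sec:SQ}

\subsection{The two limits}
We recall the construction from \cite{N99} and \cite[\S2]{N01}. Let $K=H\oplus H^{\vee}$ with $e_{\min}(K)\geq3$, and choose $Y\subset X$ with $X/Y\simeq H$. Then $Y\subset e_{\min}(K)X$. Let $R=\bC[[s]]$. For a positive definite, sufficiently divisible integral quadratic form $B$ and a complex quadratic form $c$, put
$$\xi_x=e^{c(x)}s^{B(x)}w^x\vartheta,\qquad \widetilde Q=\op{Proj}R[\xi_x;x\in X],$$
where $\vartheta$ has degree one. Let $\widetilde P$ be the normalization of $\widetilde Q$. The formal quotients by $Y$ are projective $R$-schemes $Q$ and $P$ with the same abelian generic fibre. The level structure is given by the translations $\xi_x\mapsto\xi_{x+y}$ $(y\in X)$, the characters of $X/Y$, and the theta functions
$$\theta_\mu=\sum_{x\in\mu}\xi_x\qquad(\mu\in X/Y).$$
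These embed $Q$ in projective space \cite[Theorem~6.3]{N99}. The limit in $SQ_{g,K}$ is the Hilbert point of the closed fibre $Q_0$. The limit in $SQ^{toric}_{g,K}$ is the isomorphism class of $P_0$ with its level structure.

\begin{lemma}\label{lemma:P0}
If the Delaunay decomposition of $B$ is a triangulation, then the limit in $SQ^{toric}_{g,K}$ does not depend on $c$.
\end{lemma}
\begin{proof}
Let $\tilde B$ and $\tilde c$ be the functions which are affine on each simplex and agree with $B$ and $c$ on $X$. Then $\widetilde P$ is the $\op{Proj}$ of the $R$-algebra with basis $1$ and
$$\zeta_{k,x}=e^{k\tilde c(x/k)}s^{k\tilde B(x/k)}w^x\vartheta^k\qquad(k>0,\ x\in X).$$
Modulo $s$, the product $\zeta_{k,x}\zeta_{l,x'}$ is $\zeta_{k+l,x+x'}$ if $x/k$ and $x'/l$ lie in a common simplex, and $0$ otherwise. Translation by $y$ sends $\zeta_{k,x}$ to $\zeta_{k,x+ky}$, and $\theta_\mu=\sum_{x\in\mu}\zeta_{1,x}$. None of these formulas involves $c$.
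\end{proof}

\subsection{A lattice of rank five}
Let $v_1,\dots,v_6$ span $\bR^5$, with $\sum v_i=0$. Let $\Lambda$ be the set of points $\sum a_iv_i$ with $a_i\in\bZ$ and $\sum a_i\equiv1\bmod3$. It is a coset of a lattice $X$, with which we identify it. This changes quadratic forms only by affine functions, which does not affect the construction. Call a point of $\Lambda$ \emph{even} if $\sum a_i\equiv1\bmod6$, and \emph{odd} otherwise. The even points form the affine lattice generated by the $v_i$. Put
$$p_{ij}=-v_i-v_j,\qquad F_{ij}(B)=B(v_i)+B(v_j)+B(p_{ij})\qquad(i<j).$$
Let $B_0(\sum a_iv_i)=\sum a_i^2-\frac16(\sum a_i)^2$. On $\Lambda$ it takes the value $5/6$ at the $v_i$, the value $4/3$ at the odd points $p_{ij}$, and larger values elsewhere.

For $B$ near $B_0$ let $\epsilon(x)$ be $B(x)$ minus the affine function which agrees with $B$ at the $v_i$. Then $\epsilon>0$ on $\Lambda\setminus\{v_i\}$, so the $v_i$ span a Delaunay simplex. Among odd points, $\epsilon$ is minimal at some of the $p_{ij}$, and
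$$\epsilon(p_{ij})=F_{ij}(B)-\tfrac12\textstyle\sum_kB(v_k).$$

The fifteen $F_{ij}$ are coordinates on the space of forms. Indeed, let $b_{ij}$ be the inner products of the $v_i$. If all $F_{ij}$ vanish, then $b_{ij}=-b_{ii}-b_{jj}$ for $i\neq j$. Now $\sum_jb_{ij}=0$ gives $3b_{ii}=-\sum_jb_{jj}$ for all $i$, whence $B=0$. So we can choose a rational $B$ near $B_0$ which is general subject to
\begin{equation}\label{eq:tie}
F_{12}(B)=F_{34}(B)<F_{ij}(B)\quad\text{for all other }ij .
\end{equation}

\begin{lemma}\label{lemma:triangulation}
The Delaunay decomposition of this $B$ is a triangulation.
\end{lemma}
\begin{proof}
Otherwise the vertices of some cell contain a circuit $I'$, that is, a minimal affinely dependent set. Its affine relation $(\lambda_x)$ satisfies $\sum\lambda_xB(x)=0$. The tensor $\sum\lambda_x\,x\otimes x$ has as image the direction space of $I'$. This is because the affine functions on $I'$ form the orthogonal complement of the constants for the nondegenerate form $\sum\lambda_xy_x^2$. Only finitely many circuits occur near $B_0$, up to translation. By generality the tensor is therefore proportional to $F_{12}-F_{34}$, which is the tensor of the circuit
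$$I=I_1\cup I_2,\qquad I_1=\{v_1,v_2,p_{12}\},\quad I_2=\{v_3,v_4,p_{34}\}.$$
So after a translation, $I'$ consists of six points spanning the same four-dimensional space as $I$. Let $\Lambda'$ be the intersection of $\Lambda$ with this space. It is affinely generated by $I$, and $I'$ lies in a Delaunay cell of $\Lambda'$.

Identify $\Lambda'$ with the integral $3\times3$ matrices having all row and column sums $1$, so that $I_1$ and $I_2$ are the even and odd permutation matrices. For $\alpha\in I_1$ and $\beta\in I_2$ let $\lambda_{\alpha\beta}$ be the entry which equals $1$ on both. At the point $-\alpha-\beta\in\Lambda'$ this entry is $-1$, and the others are $0$ or $1$. Hence the nine functions $\lambda_{\alpha\beta}(\lambda_{\alpha\beta}-1)$ form a basis of the quadratic polynomials vanishing on $I$. Since $F_{12}(B)=F_{34}(B)$, up to an affine function we have
$$B=\sum c_{\alpha\beta}\lambda_{\alpha\beta}(\lambda_{\alpha\beta}-1),\qquad 2c_{\alpha\beta}=B(\alpha)+B(\beta)+B(\alpha+\beta)-F_{12}(B).$$
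For $(\alpha,\beta)=(v_i,v_j)$ we get $2c_{\alpha\beta}=F_{ij}(B)-F_{12}(B)>0$. For the other pairs, $2c_{\alpha\beta}$ is close to its value at $B_0$, which is $1$ or $2$. So all $c_{\alpha\beta}$ are positive.

The hyperplanes $\lambda_{\alpha\beta}\in\bZ$ cut out transportation polytopes, which have integral vertices. On the cell $n_{\alpha\beta}\leq\lambda_{\alpha\beta}\leq n_{\alpha\beta}+1$, these vertices are the zeros in $\Lambda'$ of the function $\sum c_{\alpha\beta}(\lambda_{\alpha\beta}-n_{\alpha\beta})(\lambda_{\alpha\beta}-n_{\alpha\beta}-1)$, which is nonnegative on $\Lambda'$. So these are the Delaunay cells of $\Lambda'$. The vertices of a four-dimensional cell correspond to the $0/1$ matrices with prescribed row and column sums in $\{1,2\}$. There are six of them if all the sums are equal, and five otherwise. Thus $I'$ is a lattice translate or a point reflection of $I$.

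It follows that $I$ lies in a Delaunay cell of $\Lambda$. But the convex hull of $I$ contains the origin, which is interior to the Delaunay simplex spanned by the $v_i$, and $p_{12}$ is not in that simplex. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:SQ}]
First let $g=5$. Take a sufficiently divisible multiple of the form $B$ above, and let $c$ vary. By Lemmas~\ref{lemma:P0} and \ref{lemma:triangulation} the limit in $SQ^{toric}_{g,K}$ is constant.

Invert the six $\xi_{v_i}$ in the ring of $\widetilde Q$. For even $x$, the element $\xi_x$ is $s^{\epsilon(x)}$ times a unit. For odd $x$, it is $s^{\epsilon(x)-\epsilon(p_{12})}\xi_{p_{12}}$ times a unit. Also $\xi_{p_{12}}^2$ is $s^{2\epsilon(p_{12})}$ times a unit. In each case the unit lies in $R[\xi_{v_i}^{\pm1}]$. So the localized ring is free over $R[\xi_{v_i}^{\pm1}]$ with basis $1,\xi_{p_{12}}$. By (\ref{eq:tie}), modulo $s$ all $\xi_x$ vanish except those of the eight points $v_1,\dots,v_6,p_{12},p_{34}$, and
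\begin{equation}\label{eq:cubic}
\xi_{v_3}\xi_{v_4}\xi_{p_{34}}=t\,\xi_{v_1}\xi_{v_2}\xi_{p_{12}}\neq0,\qquad t=e^{F_{34}(c)-F_{12}(c)} .
\end{equation}
The differences of these eight points have $B_0$-value at most $4$. The minimum of $B_0$ on $X\setminus\{0\}$ is $3/2$, so on $Y\setminus\{0\}$ it is at least $27/2$. Hence the eight points are distinct modulo $Y$, and on this chart the eight $\xi_x$ are the restrictions of eight distinct coordinates $\theta_\mu$.

Thus $Q_0$ has a component supported on the coordinate $\bP^5$ of the $v_i$. At its generic point the cubic relation (\ref{eq:cubic}) among the $\theta_\mu$ holds for exactly one value of $t$. So the Hilbert point of $Q_0$ determines $t$, which takes every value in $\bC^*$ as $c$ varies.

For $g>5$ write $K=K_1\oplus K_2$ with $K_1$ of dimension five, and multiply these arcs by a fixed abelian variety $A'$ with level $G(K_2)$-structure. The limits are $P_0\times A'$ and the Segre embedding of $Q_0\times A'$. The former is again constant, and the latter determines $Q_0$. The last assertion follows because normalization is a finite morphism.
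\end{proof}

\end{document}
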